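\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The CDGA of additive higher Chow cycles]{A valuation-theoretic approach to the CDGA of additive higher Chow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


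\begin{abstract}
Let $k$ be a field of characteristic zero. We give a short proof that the additive higher Chow groups of $k$ form a commutative differential graded algebra under the wedge product and the Connes operator of J. Park, and that for modulus $2$ the zero-cycles give the absolute de Rham complex of $k$. The modulus condition is checked by computing the dimension of the center of a valuation. This works at once for the sum condition, treated earlier by A. Krishna and Park, and for the sup condition. We also show that the pointwise variant of the sup condition printed in Park's paper is not preserved by the wedge product.
\end{abstract}

\maketitle

\section*{Introduction}

Bloch and Esnault \cite{BE1, BE2} identified the additive Chow groups of $0$-cycles over a field with the absolute K\"ahler differentials, and asked for a description of the product and the exterior derivative in terms of cycles. R\"ulling \cite{R} constructed both operations on $0$-cycles. For cycles of all dimensions, Park \cite{P} introduced a wedge product $\wedge$, defined by shuffles, and a Connes operator $\delta$. His main theorem (Theorem 0.4 and Corollary 0.5 in \cite{P}) says that they give a commutative differential graded algebra (CDGA). This paper gives a short proof of it.

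We fix a field $k$ of characteristic zero and an integer $m \geq 2$, and put $A = k[x]/(x^m)$. The group $ACH_p(k,n;A)$ is built from $p$-dimensional cycles on $\Diamond_n = \bbA^1 \times \square^n$, and its degree is $n$. We call an admissible cycle \emph{spherical} if each of its codimension one faces is zero. These are the closed elements of the reduced complex of \cite{P}.

\begin{theorem}\label{main}
For both the sup and the sum modulus conditions, the following hold.
\begin{enumerate}
\item Every class in $ACH_*(k,*;A)$ has a spherical representative. Applied to such representatives, $\wedge$ and $\delta$ induce well-defined operations $\wedge$ and $\delta_*$ on $ACH_*(k,*;A)$.
\item $(ACH_*(k,*;A), \wedge, \delta_*)$ is a CDGA. In particular, for spherical cycles $\xi$ on $\Diamond_r$ and $\eta$ on $\Diamond_s$, the cycle
$$\delta(\xi \wedge \eta) - (\delta \xi) \wedge \eta - (-1)^r \xi \wedge (\delta \eta)$$
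is a boundary.
\item If $m=2$, the sub-CDGA of $0$-cycles is isomorphic to $(\Omega^*_{k/\bbZ}, \wedge, d)$.
\end{enumerate}
\end{theorem}

One correction to \cite{P} is necessary. The groups in question are identified there (\S 5.3) with those of \cite{P1}, which uses the sup condition, and of \cite{R}, which uses the sum condition. Both are inequalities of Weil divisors. The definition printed in \cite[\S 2.2]{P} instead imposes the sup condition at every closed point. This agrees with the sup condition for curves, and so gives the same groups of $0$-cycles, but it is stronger in general. With that definition the wedge product of two spherical cycles need not be admissible (Example \ref{pointwise}), so the statement cannot be kept literally. We therefore prove it for both of the conditions to which \cite{P} refers.

The closest earlier work is that of Krishna and Park \cite{KP0, KP2, KP3}. For the sum condition they construct a CDGA structure, also over smooth projective or affine base varieties, which we do not consider. We share their outline: normalize the cycles, let permutations act by their signs, and obtain the Leibniz rule from a curve of Totaro. For the sup condition we know of no earlier proof, and the introduction of \cite{KP0} expresses doubt that such results are accessible for it.

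The difficulty in this outline is to show that products and homotopies are admissible, since the maps defining them do not extend to the standard compactifications. In \cite[\S 3]{KP3}, for instance, the normalization step alone requires an auxiliary compactified correspondence, proofs of its smoothness and flatness, a comparison of Cartier divisors on it, and a lemma on projective images. We replace all such arguments by one observation, made in \S 1: a valuation at which $x$ vanishes is tested by the modulus condition for $Z$ exactly when the residues of the cube coordinates have transcendence degree $\dim Z - 1$. It is applied twice.

In \S 2 the first application gives spherical representatives and the sign rule. In \S 3 the second gives the product, the differential and the Leibniz homotopy in a single proposition. The sign rule shows that $\wedge$ and $\delta_*$ are multiples of this product and this differential, so no identities among multiple shuffles are needed. The theorem follows in \S 4. Apart from standard facts on cycles, the only result quoted in the proofs is the Bloch--Esnault isomorphism of groups, and it is used only for (3).

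\section{Additive Chow groups and valuations}

\subsection{The cycle complex}

Varieties are integral, and valuations are discrete and trivial on $k$. Let $\square = \bbP^1 - \{1\}$ with coordinate $t$. We mostly use the coordinate $y = 1/(1-t)$, which takes the values $0, 1, \infty$ at $t = \infty, 0, 1$. Thus
$$\Diamond_n = \spec k[x, y_1, \dots, y_n].$$
Its codimension one faces are the hyperplanes $\{y_i = 0\}$ and $\{y_i = 1\}$, each identified with $\Diamond_{n-1}$. We write $y$ for the tuple $(y_1, \dots, y_n)$. For a closed subvariety $Z \subset \Diamond_n$, let $\widehat{Z}$ be its closure in $\bbA^1 \times (\bbP^1)^n$, and let $\overline{Z}$ be the normalization of $\widehat{Z}$.

Let $v$ be a valuation of a field and $f = (f_1, \dots, f_n)$ a tuple in that field. We denote by $P_v(f)$ the maximum (for the \emph{sup condition}) or the sum (for the \emph{sum condition}) of the pole orders $\max \{0, -v(f_i)\}$. It is $0$ for the empty tuple. One of the two choices is fixed from now on.

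\begin{definition}
A closed subvariety $Z \subset \Diamond_n$ satisfies the \emph{modulus condition} if it is not contained in $\{x=0\}$ and
\begin{equation}\label{modulus}
m\, v(x) \leq P_v(y)
\end{equation}
whenever $v = \ord_E$ for a prime divisor $E$ of $\overline{Z}$. By induction on $n$, we call $Z$ \emph{admissible} if it satisfies the modulus condition, lies in no codimension one face, and all components of its intersections with these faces are admissible.
\end{definition}

For the sup condition this is the definition of \cite[\S 2]{P1} and \cite{KL}. For the sum condition it is that of \cite{KP1}, where the modulus condition on the faces is omitted because it is automatic \cite[Proposition 2.4]{KP1}.

Only divisors with $v(x) > 0$ matter in \eqref{modulus}. An admissible $Z$ is disjoint from $\{x=0\}$, since otherwise $x$ would vanish along a divisor of $\overline{Z}$ at which no $y_i$ has a pole. Admissibility is preserved by permutations of the $y_i$. It is also preserved by pull-back along the projection $\pi_i : \Diamond_n \to \Diamond_{n-1}$ that forgets $y_i$, because $\overline{Z \times \square} = \overline{Z} \times \bbP^1$.

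Let $c(n)$ be the free abelian group on the admissible subvarieties of $\Diamond_n$, graded by dimension, and let $\partial_i^{\epsilon} : c(n) \to c(n-1)$ be intersection with $\{y_i = \epsilon\}$. The \emph{degenerate} cycles are the elements of $\sum_i \pi_i^* c(n-1)$. The quotients $\calZ(n)$ of $c(n)$ by the degenerate cycles form a complex with boundary
$$\partial = \sum_{i=1}^n (-1)^i (\partial_i^1 - \partial_i^0),$$
and $ACH_p(k,n;A)$ is the part of $H_n(\calZ(*))$ given by $p$-dimensional cycles. We write $\xi \sim \eta$ if $\xi - \eta$ is a boundary in $\calZ(*)$.

We use two standard facts on cycles. Pull-back along morphisms of smooth varieties is functorial when all preimages have the expected dimension \cite[\S 8.1]{F}. Proper intersection with a Cartier divisor commutes with flat pull-back and proper push-forward \cite[Proposition 2.3]{F}.

\subsection{Centers of valuations}

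For a tuple $f$ in a field with a valuation $v$, let $\dim_v(f)$ be the transcendence degree over $k$ of the residues of those $f_i$ that have no pole. Clearly $\dim_v(f,g) \leq \dim_v(f) + \dim_v(g)$.

\begin{lemma}\label{center}
Let $Z \subset \Diamond_n$ be a closed subvariety of dimension $p$, not contained in $\{x=0\}$, and let $v$ be a valuation of a field containing $k(Z)$. Then $\dim_v(x,y) \leq p$. If $v(x) > 0$, then
$$\dim_v(x,y) = \dim_v(y) \leq p-1,$$
and the value $p-1$ is attained if and only if $v|_{k(Z)}$ is a positive multiple of $\ord_E$ for a prime divisor $E$ of $\overline{Z}$.

In particular, if $Z$ is admissible, $v(x) > 0$ and $\dim_v(y) = p-1$, then \eqref{modulus} holds for $v$.
\end{lemma}

\begin{proof}
The number $\dim_v(x,y)$ is the dimension of the center of $v$ on the closure of $Z$ in $(\bbP^1)^{n+1}$, so it is at most $p$. Suppose $v(x) > 0$. Then $x$ has residue $0$, and the center lies in the proper closed subset $\{x=0\}$ of $\widehat{Z}$. Since $\overline{Z} \to \widehat{Z}$ is finite, the center $E$ of $v$ on $\overline{Z}$ has the same dimension. If $E$ is a divisor, then the valuation ring of $v|_{k(Z)}$ dominates the discrete valuation ring $\calO_{\overline{Z},E}$, and hence equals it. Conversely, the center of $\ord_E$ is $E$.
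\end{proof}

\section{Spherical cycles}

\subsection{The operators $s_i$}

For $1 \leq i \leq n$, the morphism
$$\gamma_i : \Diamond_{n+1} \to \Diamond_n, \qquad (x, y_1, \dots, y_{n+1}) \mapsto (x, y_1, \dots, y_i y_{i+1}, \dots, y_{n+1})$$
is flat of relative dimension $1$. Put $s_i = \gamma_i^*$.

\begin{lemma}\label{connection}
The operator $s_i$ maps $c(n)$ to $c(n+1)$, and
\begin{equation}\label{faces}
\partial_j^{\epsilon} s_i =
\begin{cases}
s_{i-1} \partial_j^{\epsilon} & \text{if } j < i, \\
{\rm Id} & \text{if } j \in \{i, i+1\},\ \epsilon = 1, \\
\pi_i^* \partial_i^0 & \text{if } j \in \{i, i+1\},\ \epsilon = 0, \\
s_i \partial_{j-1}^{\epsilon} & \text{if } j > i+1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $Z \subset \Diamond_n$ be admissible of dimension $p$, and let $W$ be a component of $\gamma_i^{-1}(Z)$. By flatness, $W$ has dimension $p+1$ and dominates $Z$.

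Substitute $y_j = \epsilon$ in the formula for $\gamma_i$. We find that $\gamma_i^{-1}(Z)$ meets this face either in $Z$, or in the preimage of a face of $Z$ under $\gamma_{i-1}$, $\gamma_i$ or $\pi_i$, as listed in \eqref{faces}. All components of these sets have dimension $p$, which gives \eqref{faces}, and they are admissible by induction on $n$. Thus $W$ lies in no codimension one face and meets each in admissible subvarieties.

It remains to check the modulus condition for $W$. Write $u, u'$ for the two coordinates that are multiplied and $z$ for the other cube coordinates. Up to order, the cube coordinates of $Z$ are then $(uu', z)$. Let $v$ be the valuation of a prime divisor of $\overline{W}$ with $v(x) > 0$. Lemma \ref{center}, applied to $W$ and to $Z$, gives
$$\dim_v(u,u',z) = p, \qquad \dim_v(z) \leq \dim_v(uu',z) \leq p-1.$$
So one of $u, u'$, say $u'$, has a transcendental residue, and in particular $v(u') = 0$. Then $\dim_v(uu',u',z) = \dim_v(u,u',z) = p$, which forces $\dim_v(uu',z) = p-1$. By Lemma \ref{center},
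\[
m\, v(x) \leq P_v(uu',z) = P_v(u,u',z). \qedhere
\]
\end{proof}

\subsection{Normalization and permutations}

The next proposition follows from Lemma \ref{connection} by the same formal argument as for higher Chow groups (\emph{cf.} \cite{Bl, Le}).

\begin{proposition}\label{spherical}
\leavevmode
\begin{enumerate}
\item Every class in $ACH_p(k,n;A)$ has a spherical representative.
\item If $\xi \in c(n)$ is spherical and $\sigma$ is a permutation of the cube coordinates, then $\sigma \xi \sim \sgn(\sigma)\, \xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The operators $\pi_i^* \partial_i^0$ are commuting idempotents on $c(n)$. Hence $c(n)$ is the direct sum of the degenerate cycles and $N(n) = \bigcap_i \ker \partial_i^0$, and the subcomplex $N(*)$ maps isomorphically onto $\calZ(*)$. On it we have $\partial = \sum_j (-1)^j \partial_j^1$. By \eqref{faces}, each $s_i$ preserves $N(*)$.

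Let $\xi \in N(n)$ with $\partial \xi = 0$. Let $1 \leq i < n$, and suppose that $\partial_j^1 \xi = 0$ for all $j < i$. By \eqref{faces},
$$\partial s_i \xi = - s_i \sum_{j > i} (-1)^j \partial_j^1 \xi = (-1)^i s_i \partial_i^1 \xi.$$
So $\xi' = \xi - s_i \partial_i^1 \xi \in N(n)$ represents the same class as $\xi$. It satisfies $\partial_i^1 \xi' = 0$, and $\partial_j^1 \xi' = - s_{i-1} \partial_{i-1}^1 \partial_j^1 \xi = 0$ for $j < i$. Doing this for $i = 1, \dots, n-1$ kills every face except possibly $\partial_n^1$, and that face vanishes because the cycle is closed.

(2) We may assume that $\sigma$ exchanges $y_i$ and $y_{i+1}$. Let $h$ be obtained from $s_i \xi$ by exchanging $y_{i+1}$ and $y_{i+2}$. It is the pull-back of $\xi$ along
$$(\dots, y_i, y_{i+1}, y_{i+2}, \dots) \mapsto (\dots, y_i y_{i+2}, y_{i+1}, \dots).$$
By \eqref{faces}, all faces of $h$ vanish except $\partial_i^1 h = \sigma \xi$ and $\partial_{i+2}^1 h = \xi$. Hence $\partial h = (-1)^i (\sigma \xi + \xi)$.
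\end{proof}

\section{The wedge product and the operator $\delta$}

\subsection{Five families over a torus}

Let $G = \spec k[x_1^{\pm 1}, x_2^{\pm 1}]$. In this subsection the letters $u, u_1, u_2$ denote the coordinate $1/(1-t)$ on additional copies of $\square$.

Let $\Gamma_1, \Gamma_2, \Gamma_{12} \subset G \times \square$ be the graphs of $t = 1/g$ for $g = x_1, x_2, x_1x_2$, respectively. They have the equation $(g-1)u = g$, and they meet neither $\{u = 0\}$ nor $\{u=1\}$.

Let $H \subset G \times \square^2$ be the graph of the straight line
$$t_1 = (1-u_2)\, \frac{1}{x_1} + u_2\, \frac{1}{x_1x_2}$$
from $1/x_1$ to $1/(x_1x_2)$. This is a form of Totaro's curve \cite{T}. Its equation is
\begin{equation}\label{H}
\bigl( x_1x_2 - x_2(1-u_2) - u_2 \bigr)\, u_1 = x_1x_2,
\end{equation}
from which we read off its scheme-theoretic faces:
\begin{equation}\label{H faces}
H|_{u_1=0} = \emptyset, \qquad H|_{u_1=1} = \Gamma_2, \qquad H|_{u_2=0} = \Gamma_1, \qquad H|_{u_2=1} = \Gamma_{12}.
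\end{equation}

Let $T \subset G \times \square^l$ be one of the five closed subschemes $G, \Gamma_1, \Gamma_2, \Gamma_{12}, H$, and let $u$ be the tuple of its $l$ cube coordinates. Put $e = 1$ if $T = H$, and $e = 0$ otherwise. By its equation, $T$ is isomorphic over $G$ to an open subset of $G \times \square^e$.

Let $Z_1 \subset \Diamond_r$ and $Z_2 \subset \Diamond_s$ be admissible of dimensions $p$ and $q$, with coordinates $(x_1, y)$ and $(x_2, z)$. Since $x_i$ is a unit on $Z_i$, we can form the closed subscheme
$$X = T \times_G (Z_1 \times Z_2) \subset G \times \square^{l+r+s}.$$
It is open in $Z_1 \times Z_2 \times \square^e$. Hence it is reduced, and each of its components has dimension $p+q+e$ and dominates both $Z_1$ and $Z_2$. Define
$$\mu : G \times \square^{l+r+s} \to \Diamond_{l+r+s}, \qquad (x_1, x_2, u, y, z) \mapsto (x_1x_2, u, y, z).$$

\begin{proposition}\label{families}
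The morphism $\mu|_X$ is finite, and the cycle $T(Z_1,Z_2) := \mu_*[X]$ is admissible. Each of its codimension one faces is obtained by replacing one of $T, Z_1, Z_2$ by its corresponding face. Here $T(-,-)$ is extended bilinearly, and an empty face of $T$ contributes $0$.
\end{proposition}

\begin{proof}
Put $x = x_1x_2$.

\emph{Finiteness.} As $Z_1$ is closed in $\Diamond_r$ and $x_1$ is a unit on it, we have $1/x_1 = \sum_{j=0}^a g_j(y) x_1^j$ on $Z_1$ for some polynomials $g_j$. Dividing by $x_1^a$ shows that $1/x_1$ is integral over $k[y]$. So $x_2 = x/x_1$ is integral over $k[x,y]$. Likewise $x_1$ is integral over $k[x,z]$. Thus $\mu|_X$ is finite.

\emph{The modulus condition.} Let $V$ be a component of $X$ and let $W = \mu(V)$. Take the valuation of a prime divisor of $\overline{W}$ along which $x$ vanishes, and extend it to a valuation $v$ of the finite extension $k(V)$ of $k(W)$. By Lemma \ref{center},
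$$\dim_v(u,y,z) = p+q+e-1.$$

Let $\kappa$ be the field generated over $k$ by the residues of those $x_i$ that have no pole. We claim that the residues of $u$ have transcendence degree at most $e$ over $\kappa$. For $T = G$ there is nothing to check. For $\Gamma_1$ and $\Gamma_2$, the residue of $u = x_i/(x_i-1)$, if defined, lies in $\kappa$. For $\Gamma_{12}$, the residue of $u = x/(x-1)$ is $0$. For $H$, we need only consider the case where $u_1$ and $u_2$ both have residues transcendental over $k$. By \eqref{H}, the element
$$x_2(1-u_2) + u_2 = x\,(1 - 1/u_1)$$
then has residue $0$. So $x_2$ has residue $\bar{x}_2 = \bar{u}_2/(\bar{u}_2 - 1)$, and $\bar{u}_2 = \bar{x}_2/(\bar{x}_2 - 1)$ lies in $\kappa$. This proves the claim, and therefore
\begin{equation}\label{count}
p+q-1 \leq \dim_v(x_1,y) + \dim_v(x_2,z).
\end{equation}

One of $v(x_1), v(x_2)$ is positive. The rest of the argument is symmetric, so suppose that $v(x_1) > 0$. By Lemma \ref{center}, the two terms on the right of \eqref{count} are at most $p-1$ and $q$, so they are equal to $p-1$ and $q$. By the same lemma, the first equality gives $m\, v(x_1) \leq P_v(y)$, and the second gives $v(x_2) \leq 0$. Hence
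$$m\, v(x) \leq m\, v(x_1) \leq P_v(y) \leq P_v(u,y,z).$$

\emph{Faces.} Let $F$ be a codimension one face of $\Diamond_{l+r+s}$. The scheme $X \cap \mu^{-1}(F)$ is obtained from $X$ by replacing one of $T, Z_1, Z_2$ by its intersection with a face. The only nonempty faces of our five families are those in \eqref{H faces}. So all components of $X \cap \mu^{-1}(F)$ have dimension $\dim W - 1$, and their images are admissible by induction on $l+r+s$. It follows that $W \not\subset F$, and that every component of $W \cap F$ is one of these images. Thus $W$ is admissible.

Finally, the face of $\mu_*[X]$ along $F$ is $\mu_*[X \cap \mu^{-1}(F)]$. This has the stated multiplicities: for a face of $T$ because \eqref{H faces} holds scheme-theoretically, and for a face of $Z_i$ because $X$ is a flat pull-back of $Z_i$.
\end{proof}

\subsection{The operations}

Let $\one \in c(0)$ be the point $x = 1$. For $\xi \in c(r)$ and $\eta \in c(s)$, put
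$$\xi \cdot \eta = G(\xi, \eta) = \mu_*(\xi \times \eta), \qquad \delta_1 \xi = \Gamma_1(\xi, \one).$$
Thus $\delta_1$ restricts a cycle to $\{x \neq 1\}$ and inserts $t = 1/x$ as its first cube coordinate. The product has unit $\one$. It is associative, because both triple products are the push-forward of the external product under $(x_1, x_2, x_3) \mapsto x_1x_2x_3$.

By Proposition \ref{families}, both operations send spherical cycles to spherical cycles, and
$$\partial(\xi \cdot \eta) = (\partial \xi) \cdot \eta + (-1)^r \xi \cdot (\partial \eta), \qquad \partial \delta_1 = - \delta_1 \partial.$$
They give a degenerate cycle whenever an argument is degenerate. Hence they induce operations on $ACH_*(k,*;A)$, which we denote by the same symbols.

\begin{definition}[\cite{P}]
For $\xi \in c(r)$ and $\eta \in c(s)$, let
$$\xi \wedge \eta = \sum_{\sigma} \sgn(\sigma)\, \sigma(\xi \cdot \eta), \qquad \delta \xi = \sum_{i=1}^{r+1} (-1)^i \delta_i \xi.$$
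Here $\sigma$ runs over the $\binom{r+s}{r}$ shuffles of the first $r$ cube coordinates with the last $s$, and $\delta_i \xi$ is obtained from $\delta_1 \xi$ by moving the new coordinate to the $i$-th place. As usual, the push-forward $\mu_*$ in $\xi \cdot \eta$ is taken with multiplicities.
\end{definition}

\begin{corollary}\label{multiples}
If $\xi \in c(r)$ and $\eta \in c(s)$ are spherical, then so are $\xi \wedge \eta$ and $\delta \xi$, and
$$\xi \wedge \eta \sim \binom{r+s}{r}\, \xi \cdot \eta, \qquad \delta \xi \sim -(r+1)\, \delta_1 \xi.$$
In particular, Theorem \ref{main}(1) holds.
\end{corollary}

\begin{proof}
Apply Proposition \ref{spherical}(2) to the spherical cycles $\xi \cdot \eta$ and $\delta_1 \xi$. The classes of the right-hand sides depend only on the classes of $\xi$ and $\eta$, and spherical representatives exist by Proposition \ref{spherical}(1).
\end{proof}

\subsection{The pointwise modulus condition}

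This subsection is not used in the proof. The condition printed in \cite[\S 2.2]{P} asks that, at each closed point of $\overline{Z}$ over $\{x=0\}$, some $1-t_i$ be divisible by $x^m$ in the local ring. Contrary to \cite[\S 5.3]{P}, it is not preserved by $\wedge$.

\begin{example}\label{pointwise}
Let $f(x) = 1 - x^m$, and let $C_j \subset \Diamond_1$ be the curve $t = f(x)^j$ for $j = 1, 2$. The cycles
$$\xi = 2C_1 - C_2, \qquad \eta = \xi \times \{t = -1\}$$
are spherical, and their components satisfy the pointwise condition. Since $\xi \cdot \xi$ is symmetric in its two cube coordinates $t, t'$, two of the three terms of $\xi \wedge \eta$ cancel. What remains is $\xi \cdot \xi$ with the constant coordinate $-1$ inserted between $t$ and $t'$.

On $C_i \times C_j$, with $x = x_1x_2$, we have
$$(1-t)(1-t')/x^m = (1+f(x_1))^{i-1} (1+f(x_2))^{j-1},$$
which is identically $1$ only for $i=j=1$. So the nondegenerate surface
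$$S : \quad x^m = (1-t)(1-t')$$
occurs in $\xi \cdot \xi$ with a nonzero coefficient. The point $(x,t,t') = (0,1,1)$ of $\widehat{S}$ is an isolated hypersurface singularity, hence a normal point. Neither $1-t$ nor $1-t'$ is divisible by $x^m$ there, as one sees along the arc $x = w^2$, $1-t = 1-t' = w^m$. The constant coordinate contributes only the unit $2$. Thus a component of $\xi \wedge \eta$ violates the pointwise condition.
\end{example}

\section{The CDGA structure}

\subsection{Cycles of all dimensions}

The following lemma uses the curve that relates additive $0$-cycles to Witt vectors (\emph{cf.} the introduction of \cite{R}).

\begin{lemma}\label{rational}
The ring $(ACH_*(k,*;A), \cdot)$ is a $\bbQ$-algebra.
\end{lemma}

\begin{proof}
Let $a \geq 2$ be an integer. Truncating the binomial series for $(1-x)^{1/a}$ gives $g, h \in k[x]$ with $g(0) = 1$ and $1-x = g^a + x^m h$. Let $C$ be the divisor of $g^a + x^m h y$ on $\Diamond_1$. It is disjoint from $\{x=0\}$, and it meets the faces properly, with $\partial_1^0 C = a \dv(g)$ and $\partial_1^1 C = \one$.

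If $v$ is a valuation on a component of $C$ with $v(x) > 0$, then $v(g) = 0$, so $-v(y) = m\, v(x) + v(h) \geq m\, v(x)$. Thus $C$ is admissible and $\one \sim a \dv(g)$. So $a$ is invertible.
\end{proof}

\begin{proposition}\label{plain}
$(ACH_*(k,*;A), \cdot, \delta_1)$ is a CDGA.
\end{proposition}

\begin{proof}
By Proposition \ref{spherical}, it suffices to consider spherical cycles $\xi \in c(r)$ and $\eta \in c(s)$, and permutations act on the classes of spherical cycles by their signs.

The cycles $\xi \cdot \eta$ and $\eta \cdot \xi$ differ by a permutation of sign $(-1)^{rs}$, which gives graded commutativity. The cycle $\delta_1 \delta_1 \xi$ is fixed by the exchange of its first two cube coordinates. So $2\, \delta_1 \delta_1 \xi \sim 0$, and $\delta_1 \delta_1 \xi \sim 0$ by Lemma \ref{rational}.

For the Leibniz rule, the definitions give
$$\Gamma_{12}(\xi,\eta) = \delta_1(\xi \cdot \eta), \qquad \Gamma_1(\xi,\eta) = (\delta_1 \xi) \cdot \eta, \qquad \Gamma_2(\xi,\eta) = \rho(\xi \cdot \delta_1 \eta),$$
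where $\rho$ moves the $(r+1)$-st cube coordinate to the front and has sign $(-1)^r$. Since $\xi$ and $\eta$ are spherical, Proposition \ref{families} and \eqref{H faces} give
\begin{align*}
\partial H(\xi,\eta) &= \Gamma_{12}(\xi,\eta) - \Gamma_1(\xi,\eta) - \Gamma_2(\xi,\eta) \\
&\sim \delta_1(\xi \cdot \eta) - (\delta_1 \xi) \cdot \eta - (-1)^r \xi \cdot (\delta_1 \eta). \qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{CDGA}
Let $\lambda$ be multiplication by $(-1)^n n!$ in degree $n$. Then $(ACH_*(k,*;A), \wedge, \delta_*)$ is a CDGA, and
$$\lambda : (ACH_*(k,*;A), \cdot, \delta_1) \to (ACH_*(k,*;A), \wedge, \delta_*)$$
is an isomorphism. In particular, Theorem \ref{main}(2) holds.
\end{theorem}

\begin{proof}
The map $\lambda$ is bijective by Lemma \ref{rational}. For classes $\alpha, \beta$ of degrees $r, s$, Corollary \ref{multiples} gives
\begin{align*}
\lambda \alpha \wedge \lambda \beta &= (-1)^{r+s}\, r!\, s! \binom{r+s}{r}\, \alpha \cdot \beta = \lambda(\alpha \cdot \beta), \\
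\delta_* \lambda \alpha &= (-1)^{r+1} (r+1)!\, \delta_1 \alpha = \lambda(\delta_1 \alpha).
\end{align*}
So $\wedge$ and $\delta_*$ are obtained by transporting the structure of Proposition \ref{plain} along $\lambda$. The cycle in Theorem \ref{main}(2) is spherical and its class is zero, so it is a boundary.
\end{proof}

\subsection{Zero-cycles}

Let $m = 2$, and write points in the coordinates $(x, t_1, \dots, t_n)$. By \cite[Theorem 6.4]{BE2} there are isomorphisms of groups
\begin{gather*}
\phi : \Omega^n_{k/\bbZ} \to ACH_0(k,n;A), \\
a \, d\log b_1 \wedge \dots \wedge d\log b_n \mapsto (1/a, b_1, \dots, b_n),
\end{gather*}
where $a \in k^{\times}$ and $b_i \in k - \{0,1\}$. This is proved there for the sum condition. It holds equally for the sup condition; see the last remark in \cite[\S 2]{P1} and \cite[\S 3]{KP1}.

\begin{theorem}
For $m=2$, the map
$$\lambda \circ \phi : (\Omega^*_{k/\bbZ}, \wedge, d) \to (ACH_0(k,*;A), \wedge, \delta_*)$$
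is an isomorphism of CDGAs. In particular, Theorem \ref{main}(3) holds.
\end{theorem}

\begin{proof}
By Theorem \ref{CDGA}, it suffices to show that $\phi$ carries $\wedge$ to $\cdot$ and $d$ to $\delta_1$. We may check this on the forms $\omega = a \, d\log b_1 \wedge \dots \wedge d\log b_n$, since they generate $\Omega^n_{k/\bbZ}$ as a group. The first assertion is the identity
$$(1/a, b_1, \dots, b_r) \cdot (1/a', b_1', \dots, b_s') = (1/(aa'), b_1, \dots, b_r, b_1', \dots, b_s').$$
For the second, we have $d\omega = a \, d\log a \wedge d\log b_1 \wedge \dots \wedge d\log b_n$. If $a \neq 1$, then
$$\phi(d\omega) = (1/a, a, b_1, \dots, b_n) = \delta_1 \phi(\omega).$$
If $a = 1$, then $d\omega$ and $\delta_1 \phi(\omega)$ are both zero.
\end{proof}

\noindent \textbf{Acknowledgement} The operations $\cdot$ and $\delta_1$ are those of \cite{R} on $0$-cycles and, up to conventions, of \cite{P, KP2} in general. The maps $\gamma_i$ and the formal arguments of Proposition \ref{spherical} come from the work of Bloch \cite{Bl} and Levine \cite{Le} and from the classical normalization of simplicial groups. They were carried over to cycles with modulus in \cite{KP2, KP3}. The use of Totaro's curve for the Leibniz rule is taken from \cite{P}, and testing a modulus condition on valuations is a familiar device. The contribution of this paper is the treatment of admissibility in Lemma \ref{connection} and Proposition \ref{families}, together with Example \ref{pointwise}.

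\end{document}
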